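\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\cH{{\mathcal H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{sit}[thm]{Situation}

\numberwithin{equation}{section}

\begin{document}
\title[Irreducibility of pure-cycle Hurwitz spaces]{An elementary proof of
the irreducibility of genus-$0$ pure-cycle Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Liu and Osserman proved that genus-$0$ pure-cycle Hurwitz
spaces are irreducible, using limit linear series and a classification of
the covers with four branch points. We give a short proof which needs
neither. We use braid moves to make the two shortest cycles of a
factorization share exactly one letter. Their product is then a cycle, and
induction on the number of branch points applies.
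\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of a theorem of Liu and Osserman
\cite{l-o}, which may be read either in geometry or in group theory. In
geometry, it says that the genus-$0$ covers of the projective line with one
ramified point of prescribed index over each branch point form an
irreducible family. In group theory, it says that the corresponding
factorizations of the identity into cycles form one pure braid orbit, up to
conjugation. We prove the second statement directly, by manipulating
permutations, and deduce the first from it.

The precise statements follow; the terminology is explained in the next
section.

\begin{prop}\label{implies} Let $\vec{e}=(e_1,\dots,e_r)$ satisfy
$2 \leq e_i \leq d$ and $\sum_i(e_i-1)=2d-2$. Each of the following
statements implies the next.
\begin{itemize}
\item[(a)] Up to simultaneous conjugation, the Hurwitz factorizations of
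type $(d,\vec{e})$ form exactly one orbit of the pure braid group.
\item[(b)] The Hurwitz space $\cH=\cH(d,r,0,\vec{e})$ is irreducible. Its
points are tuples of distinct points $Q_1,\dots,Q_r \in \PP^1$ together with
a genus-$0$ cover of degree $d$, whose ramification consists of one point of
index $e_i$ over each $Q_i$.
\item[(c)] The space $MR$ is irreducible. Its points are tuples
$(f,P_1,\dots,P_r)$, where the $P_i \in \PP^1$ are distinct and
$f:\PP^1 \to \PP^1$ has degree $d$ and ramification index $e_i$ at $P_i$.
\item[(d)] The space $G^1_d$ is irreducible. Its points are tuples of
distinct points $P_1,\dots,P_r \in \PP^1$ together with a basepoint-free
pencil of degree $d$ having ramification index $e_i$ at $P_i$.
\end{itemize}
\end{prop}

The main theorem of \cite{l-o} is the following.

\begin{thm}[Liu--Osserman]\label{main} For all $d$ and $\vec{e}$ as above,
statements {\rm (a)--(d)} hold.
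\end{thm}

The proof in \cite{l-o} degenerates the source to a chain of rational
curves, and uses limit linear series and a numerical lemma to reduce to
$r=4$. It then lists all factorizations with four factors and connects the
entries of the list by braids. We know of no other earlier proof of the
general statement.

Our argument rests on one observation, Proposition \ref{descent}: if two
cycles of a factorization overlap, and do not between them move every
letter, then braid moves can shrink their overlap by exactly one letter. For
$r \geq 4$, the two shortest cycles can therefore be made to share a single
letter, and we may replace them by their product. The degree never changes,
and the case $r=4$ needs no separate treatment.

Braiding factors into a position where they can be combined or cancelled is
an old strategy. It goes back to the work of Clebsch \cite{cl} and Hurwitz
\cite{hu} on transpositions, and Fried \cite{fr} used it, under the name of
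coalescing, to prove the case in which all $e_i=3$. Lemma \ref{two} and the
three-point case are in \cite{l-o}, and we include short proofs. For $r=4$,
braids which lower an overlap by one also appear in \cite[\S 4]{l-o}, where
they are read off from the classification. Lemma \ref{separate} is an orbit
count of the kind familiar from minimal transitive factorizations
\cite{g-j}. Finally, our merging step is analogous to the merging of zeros
in the study of strata of differentials \cite{k-z}, \cite{lee}; the known
classification of components of residueless strata does not cover genus
$0$ \cite[\S 3.7]{c-y}. What is new here is Proposition \ref{descent}, for
arbitrary $r$, and the resulting induction.

\section{Notation and terminology}

Permutations act on the right on the set of {\bf letters} $\{1,\dots,d\}$.
(To pass to the opposite convention, invert every factor.) The
{\bf support} of a permutation is the set of letters it moves. We write
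$\sigma^g=g^{-1}\sigma g$, so that if $\sigma$ has support $A$, then
$\sigma^g$ has support $Ag$. For distinct letters, and for $k \geq 1$ and
$p,q \geq 0$, we have
\begin{equation}\label{product}
(x_1,\dots,x_k,a_1,\dots,a_p)(x_k,\dots,x_1,b_1,\dots,b_q)
=(x_k,a_1,\dots,a_p,b_1,\dots,b_q).
\end{equation}

A {\bf Hurwitz factorization} of type $(d,\vec{e})$ is a tuple
$(\sigma_1,\dots,\sigma_r)$ of cycles in $S_d$, of lengths $e_1,\dots,e_r$,
which have product $1$ and generate a transitive group. The generators of
the braid group act on tuples by the {\bf moves}
$$(\dots,\sigma,\tau,\dots) \longmapsto (\dots,\tau,\sigma^\tau,\dots).$$
Their inverses will also be called moves. Moves preserve the product and the
group generated, and commute with simultaneous conjugation. We use them in
two ways. We can {\bf pull} a factor, unchanged, to any earlier position,
conjugating only the factors it passes. We can also {\bf twist} an adjacent
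pair $(\sigma,\tau)$, that is, conjugate both entries by a power of
$\sigma\tau$; indeed, applying the displayed move twice conjugates both by
$\sigma\tau$.

To keep track of purity, give the $i$th factor the {\bf label} $i$, and let
the labels travel with the factors under moves. From now on, a
{\bf factorization} means a Hurwitz factorization with labelled factors in
any order, the factor labelled $i$ having length $e_i$. Two factorizations
are {\bf braid equivalent} if they are related by moves and simultaneous
conjugation. A braid is pure exactly when it restores the order of the
labels. Thus (a) says that there is exactly one braid equivalence class of
factorizations, and in particular it does not depend on the order of the
$e_i$.

In geometry we work over $\CC$, and use only the classical construction of
Hurwitz spaces from the Riemann existence theorem; see \cite{fu}, \cite{f-v}
and \cite[Ch.\ 10]{vo}. Namely, there are finitely many covers of $\PP^1$ of
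given degree and branch locus, up to isomorphism. Moreover, $\cH$ is a coarse
moduli space, finite \'etale over the space of ordered $r$-tuples of distinct
points of $\PP^1$. Its fiber is the set of Hurwitz factorizations up to
simultaneous conjugation, and its monodromy is the pure braid action. The
following is a direct version of the comparison made in \cite[\S 2]{l-o}.

\begin{proof}[Proof of Proposition \ref{implies}] If (a) holds, then $\cH$
is nonempty, smooth and connected. It is therefore irreducible, of dimension
$r$.

Assume (b). The maps of degree $d$ form an open subset of $\PP^{2d+1}$, and
$MR$ is defined locally by the vanishing of the first $e_i-1$ derivatives of
$f$ at each $P_i$; by the Riemann--Hurwitz formula there can be no further
ramification. So every component $Z$ of $MR$ has dimension at least
$(2d+1+r)-(2d-2)=r+3$. Each fiber of the map
$(f,P_1,\dots,P_r) \mapsto (f(P_1),\dots,f(P_r))$ is a finite union of orbits
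of $PGL_2$ acting on the source, so has dimension at most $3$. Hence $Z$
dominates $(\PP^1)^r$.

On the open subset of $MR$ where the $f(P_i)$ are distinct, we have a
surjective morphism $\phi$ to $\cH$ whose fibers are single $PGL_2$-orbits.
The image of each $Z$ has dimension $r$, so there is a nonempty open set
$V \subseteq \cH$ contained in all of these images. As $PGL_2$ is connected,
it preserves each $Z$. Thus every component of $MR$ contains the nonempty
open set $\phi^{-1}(V)$, and there is only one component. This gives (c).

Lastly, $MR$ maps onto $G^1_d$, so (c) implies (d).
\end{proof}

\section{Reduction to three points}

In this section we establish the inductive step:

\begin{prop}\label{reduce} Let $r \geq 4$. If {\rm (a)} holds for all types
with $r-1$ factors, then it holds for all types with $r$ factors.
\end{prop}

We use the following notation, in which subscripts refer to positions rather
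than labels.

\begin{sit}\label{sit} Given a factorization $(\sigma_1,\dots,\sigma_r)$,
let $A_i$ be the support of $\sigma_i$, and put
$$U_i=A_1 \cup \dots \cup A_i, \qquad
H_i=\langle \sigma_{i+1},\dots,\sigma_r \rangle.$$
The factorization is {\bf linked through $j$} if $A_i$ meets $U_{i-1}$ for
$2 \leq i \leq j$.
\end{sit}

A factorization linked through $j$ can be made linked through $r$ by moves
among the factors after the $j$th. Indeed, if $j<r$, the support of some
later factor meets $U_j$, since otherwise $U_j$ would be a proper invariant
set of letters. Pull that factor to position $j+1$, and repeat.

\begin{lem}\label{two} If cycles $\sigma,\tau$ have supports $A,B$ with
$A \cap B \neq \emptyset$, then every orbit of $\sigma\tau$ in $A \cup B$
meets $A \cap B$.
\end{lem}

\begin{proof} On $B \setminus A$ the permutation $\sigma\tau$ agrees with
$\tau$, and on $A \setminus B$ its inverse agrees with $\sigma^{-1}$. In
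either case, iterating leads into $A \cap B$.
\end{proof}

\begin{lem}\label{meet} Any factorization can be changed by moves so that
its first two factors have labels $1$ and $2$, and
$A_1 \cap A_2 \neq \emptyset$.
\end{lem}

\begin{proof} Pull the factor labelled $1$ to the front, and make the
factorization linked through $r$. It suffices to show that if label $2$ is in
position $j>2$ and the factorization is linked through $j$, then we can
achieve the same with $j-1$ in place of $j$, without changing $\sigma_1$.

If $A_j$ misses $U_{j-2}$, then it meets $A_{j-1}$. In this case choose
$z \in A_{j-1} \cap U_{j-2}$; by Lemma \ref{two}, we can twist
$(\sigma_{j-1},\sigma_j)$ so that $z \in A_j$. We may thus assume that $A_j$
meets $U_{j-2}$, and we pull $\sigma_j$ to position $j-1$.
\end{proof}

The next lemma expresses the genus-$0$ condition in the form we need.

\begin{lem}\label{separate} If a factorization is linked through
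$j \geq 2$, then distinct letters of $A_j \cap U_{j-1}$ lie in distinct
orbits of $H_j$.
\end{lem}

\begin{proof} Moves among the factors after the $j$th do not change $H_j$,
so we may assume the factorization is linked through $r$. For $i \geq 2$,
let $k_i=|A_i \cap U_{i-1}|$, and let $n_i$ be the number of $H_i$-orbits
meeting $A_i$. The element $\sigma_1 \cdots \sigma_i$ lies in $H_i$ and
agrees with $\sigma_i$ outside $U_{i-1}$. Following the cycle $\sigma_i$, we
see that each of these $n_i$ orbits meets $A_i \cap U_{i-1}$. Hence
$n_i \leq k_i$, and it is enough to prove equality.

Adjoining $\sigma_i$ to $H_i$ fuses these $n_i$ orbits and leaves the others
alone. The trivial group $H_r$ has $d$ orbits, while $H_1$ contains
$\sigma_1$ and so has one. Therefore $\sum_{i \geq 2}(n_i-1)=d-1$. On the
other hand, $d=|U_r|=|A_1|+\sum_{i \geq 2}(|A_i|-k_i)$, so
$$\sum_{i \geq 2}(k_i-1)=\sum_{i \geq 1}(|A_i|-1)-(d-1)=d-1.$$
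Thus $n_i=k_i$ for all $i$.
\end{proof}

We come to the main point.

\begin{prop}\label{descent} Suppose that $A_1 \cap A_2 \neq \emptyset$ and
$|A_1 \cup A_2|<d$. Then there is a sequence of moves which preserves the
labels of the first two factors and lowers $|A_1 \cap A_2|$ by exactly one.
\end{prop}

\begin{proof} Put $U=A_1 \cup A_2$ and
$\pi=\sigma_3 \cdots \sigma_r=(\sigma_1\sigma_2)^{-1}$. Then $\pi$ preserves
$U$ and fixes every other letter. We will conjugate $\sigma_2$ by a product
$\rho$ of later factors, chosen so that $A_2$ trades one letter of
$A_1 \cap A_2$ for a letter outside $U$.

We first construct $\rho$. By transitivity, some factor sends a letter
$y \notin U$ to a letter $x \in U$. Pull this factor to position $3$, so that
the factorization is linked through $3$. Let $X$ be the $H_3$-orbit of $x$.
Each of the cycles $\sigma_4,\dots,\sigma_r$ has support either inside $X$ or
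disjoint from $X$. Let $\rho$ be the product, in order, of those of the first
kind. Then $\rho$ is the identity outside $X$, and agrees with
$\sigma_4 \cdots \sigma_r=\sigma_3^{-1}\pi$ on $X$. By Lemma \ref{separate},
$x$ is the only letter of $X \cap U$ moved by $\sigma_3$. So for $z \in U$,
\begin{equation}\label{rho}
z\rho=\begin{cases} y & \text{if } z=x,\\
z\pi & \text{if } z \in X \setminus \{x\},\\
z & \text{if } z \notin X.\end{cases}
\end{equation}

Next, let $C$ be the intersection of $U$ with the $H_2$-orbit of $x$. It
contains $X \cap U$ and is preserved by $\pi$. Every $\pi$-orbit in $C$ meets
$A_1 \cap A_2$ by Lemma \ref{two}, while $C$ contains at most one letter of
$A_1 \cap A_2$ by Lemma \ref{separate}. Hence $C$ is a single $\pi$-orbit,
containing exactly one such letter $c_0$. Write $c_i=c_0\pi^i$. Since $\pi$
maps $A_1 \setminus A_2$ into $A_1$, once the sequence $c_1,c_2,\dots$ enters
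$A_1$ it stays there until it returns to $c_0$. Therefore
$$C \cap A_2=\{c_0,c_1,\dots,c_b\} \quad \text{for some } 0 \leq b<|C|.$$

The injection $\pi^b$ cannot map $X \cap U$ into its proper subset
$(X \cap U) \setminus \{x\}$. So there is a letter $w \in X \cap U$ with
$w\pi^b \notin X \setminus \{x\}$. Twisting $(\sigma_1,\sigma_2)$ moves $c_0$
to any desired letter of $C$, and does not change $U$, $\pi$, $X$, $\rho$,
$b$ or $|A_1 \cap A_2|$. We may thus assume $c_0=w$, so that
$$c_0 \in X \quad \text{and} \quad c_b \notin X \setminus \{x\}.$$
In \eqref{rho}, the third case now does not apply to $c_0$, and the second
does not apply to $c_b$. Hence $\rho$ maps $\{c_0,\dots,c_b\}$ into, and so
onto, $\{c_1,\dots,c_b,y\}$. It fixes the remaining letters of $A_2$, which
lie outside $X$. Thus
$$A_2\rho=(A_2 \setminus \{c_0\}) \cup \{y\}.$$

Finally, pull the factors of $\rho$, in order, to positions $3,4,\dots$. Move
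$\sigma_2$ to the right past them, which turns it into $\sigma_2^\rho$, and
pull it back to position $2$. The first two supports are now $A_1$ and
$A_2\rho$, and their intersection is $(A_1 \cap A_2) \setminus \{c_0\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduce}] We may assume that $e_1$ and
$e_2$ are the two smallest of the $e_i$. Since $r \geq 4$, we have
$(e_1-1)+(e_2-1) \leq \frac{1}{2}(2d-2)$, that is,
$$e_1+e_2-1 \leq d.$$
So the hypothesis applies to the type $(d,\vec{e}\,')$, where
$\vec{e}\,'=(e_1+e_2-1,e_3,\dots,e_r)$. In particular, a factorization of
this type exists. Splitting its first cycle by the case $k=1$ of
\eqref{product} gives one of type $(d,\vec{e})$.

Now take any factorization of type $(d,\vec{e})$, and apply Lemma
\ref{meet}. As long as $|A_1 \cap A_2| \geq 2$, we have
$|A_1 \cup A_2| \leq e_1+e_2-2<d$, so Proposition \ref{descent} applies. We
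therefore reach $|A_1 \cap A_2|=1$. By \eqref{product}, the product
$\gamma=\sigma_1\sigma_2$ is then a cycle with support $A_1 \cup A_2$. Any
set of letters preserved by $\gamma$ is preserved by $\sigma_1$ and
$\sigma_2$, so the merged tuple $(\gamma,\sigma_3,\dots,\sigma_r)$ is
transitive, and is a factorization of type $(d,\vec{e}\,')$.

Given two factorizations prepared in this way, their merged tuples are braid
equivalent by hypothesis. A move involving the merged factor lifts to a pair
of moves,
$$(\sigma_1,\sigma_2,\tau) \mapsto (\tau,\sigma_1^\tau,\sigma_2^\tau)
\quad \text{or} \quad
(\tau,\sigma_1,\sigma_2) \mapsto (\sigma_1,\sigma_2,\tau^{\sigma_1\sigma_2}),$$
or the inverse of one of these. Such lifts keep $\sigma_1,\sigma_2$ adjacent
and change them only by simultaneous conjugation. We may therefore assume
that our two factorizations have the same merged tuple.

By \eqref{product}, the pair $(\sigma_1,\sigma_2)$ is determined by $\gamma$
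and the common letter: if $\gamma$ is written starting from that letter, its
first $e_1$ entries form $\sigma_1$. Twisting the pair moves the common
letter to any letter in the support of $\gamma$. Hence the two factorizations
are braid equivalent.
\end{proof}

\section{The case of three points}

It remains to start the induction.

\begin{prop}\label{base} For $r \leq 3$, there is exactly one Hurwitz
factorization of type $(d,\vec{e})$ up to simultaneous conjugation.
\end{prop}

\begin{proof} The conditions on $\vec{e}$ force $r \geq 2$. If $r=2$, then
$e_1=e_2=d$, and the factorization consists of a $d$-cycle and its inverse.

Let $r=3$, so that $e_1+e_2+e_3=2d+1$. Put $k=d+1-e_3$, $p=d-e_2$ and
$q=d-e_1$. Then \eqref{product} involves all $d$ letters and its cycles have
lengths $e_1,e_2,e_3$, so it provides a factorization.

Conversely, in any factorization $\sigma_1$ and $\sigma_2$ generate a
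transitive group. Thus $K=A_1 \cap A_2$ is nonempty and $|A_1 \cup A_2|=d$,
whence $|K|=e_1+e_2-d=k$. Since $A_3$ is an orbit of $H_2$, Lemma
\ref{separate} lets us choose $c \in K$ such that $\sigma_3$ fixes every
other letter $z$ of $K$. For these letters, $z\sigma_1=z\sigma_2^{-1} \in K$.
So from any letter of $K$, the cycle $\sigma_1$ stays in $K$ until it reaches
$c$, and $\sigma_2$ retraces the same steps backwards. It follows that
$\sigma_1$ and $\sigma_2$ have the form given on the left of \eqref{product},
with $x_k=c$. This determines the factorization up to renaming the letters.
\end{proof}

Propositions \ref{base} and \ref{reduce} prove (a) by induction on $r$, and
Proposition \ref{implies} then gives (b), (c) and (d). This completes the
proof of Theorem \ref{main}.

\section{Loose ends}

We illustrate Proposition \ref{descent} with $d=5$ and the factorization
$$\bigl((1,2,3),\ (5,2,1),\ (2,4,3),\ (3,4,5)\bigr).$$
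Here $\pi=(2,5,3)$, $y=4$, $x=3$, $X=\{3,4,5\}$ and $\rho=(3,4,5)$, while
$c_0=2$ and $b=1$. Conjugating $\sigma_2$ by $\rho$ at once would enlarge its
overlap with $\sigma_1$, so the twist is needed. We take $w=5$ and twist the
first pair to $\bigl((1,5,2),(3,5,1)\bigr)$. The remaining moves give
$$\bigl((1,5,2),\ (4,3,1),\ (1,3,5),\ (2,5,4)\bigr),$$
in which the first two cycles share only the letter $1$.

One can also see where the argument stops in higher genus. If
$\sum_i(e_i-1)=2d-2+2g$, the count in Lemma \ref{separate} gives
$\sum_{i \geq 2}(k_i-n_i)=2g$, so the lemma fails for $g>0$. Finally, since
we never list the factorizations with four factors, we do not recover the
formula of \cite{l-o} for the four-point Hurwitz numbers. That formula is a
separate result, and is not needed for irreducibility.

\begin{thebibliography}{10}

\bibitem{c-y}
Dawei Chen and Fei Yu, \emph{An algebro-geometric perspective on the topology
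of moduli spaces of differentials}, arXiv:2601.13127.

\bibitem{cl}
Alfred Clebsch, \emph{Zur Theorie der Riemann'schen Fl\"ache}, Mathematische
Annalen \textbf{6} (1873), 216--230.

\bibitem{fr}
Michael~D. Fried, \emph{Alternating groups and moduli space lifting
invariants}, Israel Journal of Mathematics \textbf{179} (2010), 57--125,
arXiv:math/0611591.

\bibitem{f-v}
Michael~D. Fried and Helmut V\"olklein, \emph{The inverse Galois problem and
rational points on moduli spaces}, Mathematische Annalen \textbf{290} (1991),
771--800.

\bibitem{fu}
William Fulton, \emph{Hurwitz schemes and irreducibility of moduli of
algebraic curves}, Annals of Mathematics \textbf{90} (1969), 542--575.

\bibitem{g-j}
Ian~P. Goulden and David~M. Jackson, \emph{Transitive factorisations into
transpositions and holomorphic mappings on the sphere}, Proceedings of the
AMS \textbf{125} (1997), 51--60.

\bibitem{hu}
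Adolf Hurwitz, \emph{\"Uber Riemann'sche Fl\"achen mit gegebenen
Verzweigungspunkten}, Mathematische Annalen \textbf{39} (1891), 1--61.

\bibitem{k-z}
Maxim Kontsevich and Anton Zorich, \emph{Connected components of the moduli
spaces of Abelian differentials with prescribed singularities}, Inventiones
Mathematicae \textbf{153} (2003), 631--678.

\bibitem{lee}
Myeongjae Lee, \emph{Connected components of strata of residueless
meromorphic differentials}, Geometriae Dedicata \textbf{218} (2024),
arXiv:2310.07775.

\bibitem{l-o}
Fu Liu and Brian Osserman, \emph{The irreducibility of certain pure-cycle
Hurwitz spaces}, American Journal of Mathematics \textbf{130} (2008),
1687--1708, arXiv:math/0609118.

\bibitem{vo}
Helmut V\"olklein, \emph{Groups as Galois groups}, Cambridge Studies in
Advanced Mathematics, no.~53, Cambridge University Press, 1996.

\end{thebibliography}
\end{document}
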